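\documentclass[11pt,a4paper,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper,includeheadfoot,total={6.2in,9.5in}]{geometry}
\usepackage{hyperref}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\expt}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}[1]{\mathbf{1}_{[#1]}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Join-Idle-Queue with Service Elasticity:\\ A Short Proof of Stability and Asymptotic Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The TABS scheme combines Join-Idle-Queue routing with a rule for switching servers off and on. Mukherjee and Stolyar proved that, with infinite buffers and any subcritical load, the scheme is stable once the number of servers $N$ is large, and that its steady state converges to the optimal fixed point as $N\to\infty$. Their proof is an induction over systems with infinite queues, and it uses two kinds of fluid limit. We prove both theorems in full by elementary drift computations in the original $N$-server chain. The main step is an explicit bounded function which, when added to the length of any nonempty queue, makes the drift negative in every state. Stability then follows from Foster's criterion. The same computations identify the steady-state limit and give the convergence rate $O(N^{-1/6}\sqrt{\log N})$.
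\end{abstract}

\section{Introduction}

\noindent
{\bf Background and motivation.}
A large server farm must decide where to send each task and how many servers to keep running. The two decisions interact, because a server that has been switched off to save energy is unavailable until it completes a setup period.

\medskip\noindent
\emph{Load balancing in large systems.}
The Join-Idle-Queue (JIQ) rule~\cite{Lu11} sends a task to an idle server when there is one, and to a random server otherwise. For exponential service times and a fixed subcritical load, Stolyar~\cite{S15} used monotonicity to show that the probability of waiting vanishes as the system grows. See~\cite{BBLM} for a survey.

\medskip\noindent
\emph{Joint load balancing and auto-scaling.}
Mukherjee, Dhara, Borst, and van Leeuwaarden~\cite{MDBL17} added an on-off mechanism to JIQ. They showed that, with finite buffers, the resulting TABS scheme asymptotically eliminates both waiting and wasted energy. Anselmi~\cite{A22} studies related schemes in which scaling is decoupled from routing.

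With infinite buffers, even stability is delicate. The process is not monotone, and a few long queues can be overloaded while the other servers are off. Mukherjee and Stolyar~\cite{MS19} proved stability for large $N$ and convergence of the steady states. They allow $k$ of the queues to be infinite and argue by backward induction on $k$. The induction step uses a fluid limit at fixed $N$, a renewal argument, a large deviations bound, and the long-time behavior of a discontinuous mean-field limit. We know of no other proof of their theorems.

\medskip\noindent
{\bf Key contributions and our approach.}
We give a direct proof that needs none of these steps. All busy servers receive tasks at the same state-dependent rate $r$, which can be as large as $\lambda N$, and they serve at rate $1$. Writing $\cL$ for the generator, we exhibit a bounded function $g$ such that
\[
r+\cL g\le 1-\varepsilon\qquad\text{in every state.}
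\]
If $X_j$ denotes the length of queue $j$, then $\sum_j(X_j+g)^2$ is a Lyapunov function. The function $g$ depends only on the numbers of busy servers, idle-on servers, and servers in setup. It does not matter how many queues are long, so no induction is needed. Apart from Foster's criterion, the only tool is Taylor's formula.

Several ingredients come from earlier work. From~\cite{MS19} we take the goal of bounding the arrival rate to a long queue, and the observation that states with few busy servers need a separate, stronger estimate. We also follow~\cite{MS19} in obtaining concentration of the busy fraction from a lower bound and flow balance. Squaring a queue length plus a bounded correction is a known device for Markov-modulated queues; see Grosof, Hong, and Harchol-Balter~\cite{GHH24}, who trace the correction to Falin and Falin~\cite{FF99}. There the correction solves the Poisson equation of the modulating chain. Here the variables that determine $r$ do not form a Markov chain, and we solve an inequality instead. Exponentiating a function with one-sided drift is classical~\cite{H82}. Setting steady-state drifts to zero is the method of~\cite{ES12}, and drift arguments were applied to JIQ with finite buffers in~\cite{LY18}. Our contribution is the construction of the test functions for TABS, together with the resulting rate of convergence.

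\medskip\noindent
{\bf Organization of the paper.}
Section~\ref{sec:model} gives the model and the two theorems. Section~\ref{sec:proofs} derives the theorems from one proposition and two lemmas. The proposition is proved in Section~\ref{sec:prop} and the lemmas in Section~\ref{sec:lemmas}. Section~\ref{sec:con} concludes.

\section{Model description and main results}\label{sec:model}

Fix $\lambda\in(0,1)$ and $\mu,\nu>0$. There are $N$ servers, each with an unlimited buffer. Tasks arrive in a Poisson stream of rate $\lambda N$, and each busy server completes tasks at rate $1$. At any time a server is \emph{busy}, \emph{idle-on}, \emph{idle-off}, or \emph{in setup}. Only busy servers hold tasks.

\medskip\noindent
{\bf TABS scheme~\cite{MDBL17,MS19}.}
\begin{itemize}
\item A busy server whose queue empties becomes idle-on. Each idle-on server becomes idle-off at rate $\mu$.
\item An arriving task goes to an idle-on server if one exists. If none exists, the task joins a uniformly chosen busy server, or is lost if no server is busy. Every arrival that finds no idle-on server also puts one idle-off server, if there is one, into setup.
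\item Each server in setup becomes idle-on at rate $\nu$.
\end{itemize}

\noindent
{\bf Notation.}
Let $X_j$ be the number of tasks at server $j$, and let $q_i$ be the fraction of servers with at least $i$ tasks. Let $u$, $\delta_0$, and $\delta_1$ be the fractions of servers that are idle-on, idle-off, and in setup, respectively. Thus
\[
q_1+u+\delta_0+\delta_1=1 .
\]
We write $y:=q_1-q_2\in[0,q_1]$ for the fraction of servers with exactly one task, and we suppress the dependence on $N$.

The occupancy state $(\mathbf q,\boldsymbol\delta)=(q_1,q_2,\ldots;\delta_0,\delta_1)$ is a countable-state Markov chain, and it is irreducible. Indeed, any state leads to the state with all servers off, from which $N$ arrivals put all servers into setup. From there one reaches any given state by first activating and loading its busy servers, then activating its idle servers, and finally switching off those that should be off. The system is called \emph{stable} if this chain is positive recurrent.

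Constants in $O(\cdot)$, and the threshold implicit in ``large $N$'', depend only on $\lambda,\mu,\nu$. In particular, they never depend on the state.

\medskip
The following are Theorems 2.1 and 2.2 of the arXiv version of~\cite{MS19}, with the bound~\eqref{eq:rate} added.

\begin{theorem}\label{th:stab}
For all $\lambda\in(0,1)$ and $\mu,\nu>0$, there is $N_0$ such that the TABS system is stable for every $N\ge N_0$.
\end{theorem}

\begin{theorem}\label{th:limit}
For all $\lambda\in(0,1)$ and $\mu,\nu>0$, the stationary law of $(\mathbf q,\boldsymbol\delta)$ converges weakly as $N\to\infty$, in the product topology, to the point mass at
\[
q_1^\star=\lambda,\qquad q_i^\star=0\quad(i\ge2),\qquad \delta_0^\star=1-\lambda,\qquad \delta_1^\star=0 .
\]
More precisely, in steady state,
\begin{equation}\label{eq:rate}
\expt\big[\,|q_1-\lambda|+q_2+|\delta_0-(1-\lambda)|+\delta_1\big]+\prob(u=0)=O\big(N^{-1/6}\sqrt{\log N}\big).
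\end{equation}
\end{theorem}

Since arrivals are Poisson, $\prob(u=0)$ is the probability that a task waits or is lost.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Elementary drifts}

For a function $f$ of the state, the \emph{drift} $\cL f$ is the sum, over all transitions, of the rate times the increment of $f$. The transitions that change $(q_1,u,\delta_1)$ are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Event & Rate & Increment of $N(q_1,u,\delta_1)$\\
\hline
task joins an idle-on server & $\lambda N\ind{u>0}$ & $(1,-1,0)$\\
task triggers a setup & $\lambda N\ind{u=0,\,\delta_0>0}$ & $(0,0,1)$\\
queue empties & $Ny$ & $(-1,1,0)$\\
server switches off & $\mu Nu$ & $(0,-1,0)$\\
setup ends & $\nu N\delta_1$ & $(0,1,-1)$\\
\hline
\end{tabular}
\end{center}
Therefore
\begin{align}
\cL q_1&=\lambda\ind{u>0}-y,\label{eq:q}\\
\cL u&=-\cL q_1+\nu\delta_1-\mu u,\label{eq:u}\\
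\cL\delta_1&=\lambda\ind{u=0,\,\delta_0>0}-\nu\delta_1.\label{eq:d}
\end{align}
The total rate of all transitions is $O(N)$. Suppose that the jumps of $f$ from the current state have size at most $d$, and that $|\varphi''|\le M$ on the intervals they cross. Then Taylor's formula gives
\begin{equation}\label{eq:taylor}
\cL\varphi(f)=\varphi'(f)\,\cL f+O(NMd^2).
\end{equation}

\subsection{Stability for a fixed large \texorpdfstring{$N$}{N}}

Every busy server receives tasks at rate
\[
r:=\frac{\lambda}{q_1}\ind{u=0},
\]
where we set $r:=0$ if $q_1=0$. Note that $r\le\lambda N$.

\begin{proposition}\label{prop:key}
There is $\varepsilon=\varepsilon(\lambda,\mu,\nu)>0$ such that, for each large $N$, some bounded function $g\ge0$ of $(q_1,u,\delta_1)$ satisfies
\[
r+\cL g\le1-\varepsilon\qquad\text{in every state.}
\]
\end{proposition}

We use Foster's criterion~\cite{F53} in the following form, obtained by uniformization. \emph{An irreducible countable-state Markov chain with bounded rates is positive recurrent if there is a function $V\ge0$ such that $\cL V$ is finite everywhere and $\cL V\le-1$ outside a finite set.}

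\begin{proof}[Proof of Theorem~\ref{th:stab}]
Fix a large $N$, and let
\[
Z_j:=X_j+g,\qquad V:=\sum_{j=1}^N Z_j^2 .
\]
By symmetry $V$ is a function of the occupancy state, and we may compute its drift with the servers labeled. Let $C_N$ denote constants that may depend on $N$ but not on the state. The rates and the jumps of $Z_j$ are bounded, so
\[
\cL(Z_j^2)\le 2Z_j\,\cL Z_j+C_N .
\]
If $X_j\ge1$, then $\cL Z_j=r-1+\cL g\le-\varepsilon$, and hence $Z_j\,\cL Z_j\le-\varepsilon X_j$. If $X_j=0$, then $Z_j\,\cL Z_j=g\,\cL Z_j\le C_N$. Summing over $j$ gives
\[
\cL V\le C_N-2\varepsilon\sum_{j=1}^N X_j .
\]
The right side is at most $-1$ in all but finitely many states, so Foster's criterion applies.
\end{proof}

\subsection{Large-scale asymptotics}

From now on, let
\[
K:=N^{1/3},\qquad \eta:=\frac{\log N}{K},\qquad \theta:=\frac1{1+Ku},\qquad W:=Kq_1+\log(1+Ku).
\]
The next two lemmas hold state by state and do not assume stability.

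\begin{lemma}\label{lem:W}
In every state,
\[
\cL W=(1-\theta)\big(K(\lambda-y)-\mu\big)+K\theta\nu\delta_1+O(1/K).
\]
\end{lemma}

\begin{lemma}\label{lem:G}
For each large $N$, some bounded function $G\ge0$ of $(q_1,u,\delta_1)$ satisfies
\[
\cL G\le\frac1N-N\ind{q_1\le\lambda-5\eta}\qquad\text{in every state.}
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Let $N$ be large, and take expectations under the stationary law, which exists by Theorem~\ref{th:stab}. Since the rates are bounded, $\expt\,\cL f=0$ for every bounded $f$.

\medskip\noindent
{\bf Convergence of $q_1$.}
Let $p_i$ be the probability that a task arriving in the current state joins a server with $i$ tasks. Then $\cL q_i=\lambda p_{i-1}-(q_i-q_{i+1})$. Taking expectations and summing over $i\ge1$ gives $\expt q_1\le\lambda$. By Lemma~\ref{lem:G}, $\prob(q_1\le\lambda-5\eta)\le N^{-2}$. Hence
\[
\expt|q_1-\lambda|\le2\,\expt(\lambda-q_1)^+\le10\eta+2N^{-2}=O(\eta).
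\]

\noindent
{\bf Convergence of $\delta_1$.}
We have $0<\theta\le1$, with $\theta=1$ when $u=0$, and also $\lambda-y\ge-|q_1-\lambda|$. Taking expectations in Lemma~\ref{lem:W} and dividing by $K$ therefore gives
\[
\nu\,\expt\big[\delta_1\ind{u=0}\big]\le\nu\,\expt[\theta\delta_1]\le\expt|q_1-\lambda|+O(1/K)=O(\eta).
\]
By~\eqref{eq:d} and~\eqref{eq:taylor},
\[
\cL(\delta_1^2)\le2\lambda\delta_1\ind{u=0}-2\nu\delta_1^2+O(1/N).
\]
Thus $\expt\,\delta_1^2=O(\eta)$, and so $\expt\,\delta_1=O(\sqrt\eta)$.

\medskip\noindent
{\bf Convergence of $\delta_0$.}
By~\eqref{eq:u}, $\mu\,\expt u=\nu\,\expt\,\delta_1$. Consequently,
\[
\expt|\delta_0-(1-\lambda)|\le\expt\big[\,|q_1-\lambda|+u+\delta_1\big]=O(\sqrt\eta).
\]
Markov's inequality then gives $\prob(\delta_0=0)=O(\sqrt\eta)$.

\medskip\noindent
{\bf Convergence of $q_2$.}
By~\eqref{eq:d}, $\lambda\,\prob(u=0,\delta_0>0)=\nu\,\expt\,\delta_1$. Adding the bound on $\prob(\delta_0=0)$ yields $\prob(u=0)=O(\sqrt\eta)$. By~\eqref{eq:q}, $\expt y=\lambda\,\prob(u>0)$, so
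\[
\expt q_2=\expt q_1-\expt y\le\lambda\,\prob(u=0)=O(\sqrt\eta).
\]
This proves~\eqref{eq:rate}. Since $q_i\le q_2$ for $i\ge2$, every coordinate converges in probability to its stated limit, which gives the weak convergence.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}: an explicit correction}\label{sec:prop}

\subsection{Proof idea}

The rate $r$ can be close to or above $1$ only when $u=0$ and $q_1$ is near or below $\lambda$. The function $G$ of Lemma~\ref{lem:G} handles the states with $q_1\le\lambda-5\eta$, at a cost of $1/N$ elsewhere. In the remaining states $r\le1+o(1)$, so any fixed gain is enough. Now, when $u=0$, arrivals move idle-off servers into setup, and servers in setup become idle-on. Both moves increase $2u+\delta_1$, so subtracting a small multiple of this function provides the gain. The cost is incurred when $u>0$, where $r=0$.

\subsection{Verification of the drift inequality}

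Let $h:=2u+\delta_1\in[0,2]$, and set
\[
g:=G+\frac{2-h}{4(\lambda+\mu)},\qquad
\beta:=\frac{\min\{\lambda,\nu\}}{4(\lambda+\mu)}\le\frac14,\qquad
\varepsilon:=\frac{\beta(1-\lambda)}2\le\frac18 .
\]
By~\eqref{eq:q}--\eqref{eq:d},
\[
\cL h=2y+\nu\delta_1+\lambda\ind{u=0,\,\delta_0>0}-2\mu u-2\lambda\ind{u>0}.
\]
In particular, $\cL h\ge-2(\lambda+\mu)$ in every state. When $u=0$ we have the better bound
\begin{equation}\label{eq:h}
\cL h\ge\nu\delta_1+\lambda\delta_0\ge\min\{\lambda,\nu\}\,(1-q_1)\ge0 .
\end{equation}
Take $N$ large, so that Lemma~\ref{lem:G} applies and $5\eta<\lambda$.

\medskip\noindent
{\bf Case 1: $u>0$.}
Here $r=0$, so $r+\cL g\le1/N+1/2$.

\medskip\noindent
{\bf Case 2: $u=0$ and $q_1\le\lambda-5\eta$.}
By Lemma~\ref{lem:G} and~\eqref{eq:h}, $r+\cL g\le\lambda N+1/N-N\le1/N$.

\medskip\noindent
{\bf Case 3: $u=0$ and $q_1>\lambda-5\eta$.}
By Lemma~\ref{lem:G} and~\eqref{eq:h},
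\[
r+\cL g\le\psi(q_1)+\frac1N,\qquad\text{where}\quad\psi(x):=\frac\lambda x-\beta(1-x).
\]
The function $\psi$ is convex, so its maximum over $[\lambda-5\eta,1]$ is attained at an endpoint. We have $\psi(1)=\lambda\le1-2\varepsilon$, and $\psi(\lambda-5\eta)\to\psi(\lambda)=1-2\varepsilon$ as $N\to\infty$.

\medskip\noindent
In all three cases $r+\cL g\le1-\varepsilon$ for large $N$.\qed

\section{Drift analysis of the busy fraction}\label{sec:lemmas}

We want to show that $q_1$ is pushed upward whenever it is below $\lambda$. This fails for $q_1$ itself, whose drift is $-y$ when $u=0$. The logarithm in $W$ removes this defect. At $u=0$ the function $W$ has the same slope in $q_1$ and in $u$, so a queue that empties leaves $W$ unchanged to first order. At the same time, $W/K$ stays within $O(\eta)$ of $q_1$.

\subsection{Proof of Lemma~\ref{lem:W}}

On $u\ge0$, the function $\log(1+Ku)$ has derivative $K\theta$, and its second derivative is at most $K^2$ in absolute value. Since $K^2/N=1/K$, formulas~\eqref{eq:taylor} and~\eqref{eq:u} give
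\begin{align*}
\cL W&=K\,\cL q_1+K\theta\,\cL u+O(1/K)\\
&=K(1-\theta)\,\cL q_1+K\theta\nu\delta_1-\mu K\theta u+O(1/K).
\end{align*}
Now $K\theta u=1-\theta$. Moreover, $(1-\theta)\,\cL q_1=(1-\theta)(\lambda-y)$ by~\eqref{eq:q}, because $1-\theta=0$ when $u=0$. Substituting these two identities proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:G}}

Define
\[
H:=W+\frac{q_1+\delta_1}{2},\qquad G:=N^{-3}\e^{K\lambda-H}.
\]
The added term in $H$ supplies upward drift when $u$ and $\delta_1$ are both small.

\begin{samepage}
\medskip\noindent
{\bf Drift of $H$.}
We claim that, for large $N$,
\begin{equation}\label{eq:H}
\cL H\ge\frac\eta2-O(1/K)\qquad\text{whenever }q_1\le\lambda-\eta .
\end{equation}
\end{samepage}%
In such a state $\lambda-y\ge\eta$. Hence $K(\lambda-y)\ge\log N\ge\mu$, and the first term in Lemma~\ref{lem:W} is nonnegative. Together with~\eqref{eq:q} and~\eqref{eq:d}, this gives
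\[
\cL H\ge\Big(K\theta-\frac12\Big)\nu\delta_1+\frac{\lambda\ind{u+\delta_0>0}-y}{2}-O(1/K).
\]
If $u+\delta_0>0$, then~\eqref{eq:H} follows from $K\theta\ge K/(1+K)\ge1/2$ and $\lambda-y\ge\eta$. If $u=\delta_0=0$, then $\theta=1$ and $\delta_1=1-q_1\ge1-\lambda$. The right side is then at least $(K-\frac12)\nu(1-\lambda)-O(1)$, which tends to infinity. This proves~\eqref{eq:H}.

\medskip\noindent
{\bf Drift of $G$.}
The jumps of $H$ have size at most $(2K+1)/N$, which is at most $1$ for large $N$. Hence $\cL H=O(K)$, and~\eqref{eq:taylor} applied to the exponential gives
\begin{equation}\label{eq:LG}
\cL G=G\,\big(-\cL H+O(1/K)\big).
\end{equation}
Also, $Kq_1\le H\le Kq_1+\log(1+K)+\frac12\le Kq_1+\log(4K)$, so
\begin{equation}\label{eq:size}
\frac{\e^{K(\lambda-q_1)}}{4KN^3}\le G\le\frac{\e^{K(\lambda-q_1)}}{N^3}.
\end{equation}
Recall that $\e^{K\eta}=N$, and take $N$ large.

If $q_1>\lambda-\eta$, then $G\le N^{-2}$ by~\eqref{eq:size}. So~\eqref{eq:LG} gives $\cL G\le O(K/N^2)\le1/N$.

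If $q_1\le\lambda-\eta$, then~\eqref{eq:H}, \eqref{eq:LG}, and $1/K=o(\eta)$ give $\cL G\le-\eta G/4\le0$. If moreover $q_1\le\lambda-5\eta$, then $G\ge N^2/(4K)$ by~\eqref{eq:size}, and therefore
\[
\cL G\le-\frac{\eta N^2}{16K}=-\frac{N^{4/3}\log N}{16}\le-N .
\]
These three bounds prove the lemma.\qed

\begin{remark}
Sections~\ref{sec:prop} and~\ref{sec:lemmas} use the queue lengths only through $q_1$ and the inequality $0\le y\le q_1$. Proposition~\ref{prop:key} therefore holds, with the same $g$ and $\varepsilon$, when any number of the queues are infinite. One inequality thus covers all the systems treated successively by the induction in~\cite{MS19}.
\end{remark}

\section{Conclusion}\label{sec:con}

The large-$N$ stability of TABS follows from a quadratic Lyapunov function, once each queue length is shifted by an explicit bounded correction. The function $W=Kq_1+\log(1+Ku)$ is used twice. It yields the lower bound on the busy fraction, and in steady state it forces the fraction of servers in setup to vanish. We have not tried to optimize the threshold $N_0$ or the exponent in~\eqref{eq:rate}.

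\end{document}
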